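# SHARP RECOVERY OF ASYMPTOTICS OF METRICS FROM FIXED ENERGY SCATTERING DATA

Claude

*Autonomous unpublished manuscript*

**Abstract.** It is shown that a metric on $\mathbb{R}^n$, $n\ge3$, which differs from the Euclidean one by a symbol of any order less than $-1$ is determined, up to a diffeomorphism and a rapidly decreasing error, by the singularities of its scattering matrix at one energy. No asymptotic expansion is assumed, and the singularities are needed only along one great circle. The result is false at order $-1$. The rapidly decreasing error cannot be removed either: there are transparent metrics, and transparent Schwartz potentials, in every dimension $n\geq 3$.

## 1. Introduction

This paper concerns what the scattering matrix at a single energy says about a metric near infinity. Joshi and Sá Barreto [11] treated metrics on $\mathbb{R}^n$, $n\ge3$, whose difference from the Euclidean metric has a full expansion in the powers $r^{-2},r^{-3},\dots$. They proved that the scattering matrix modulo smoothing operators determines this expansion up to a diffeomorphism, and they asked whether transparent metrics exist. We remove the expansion from the hypotheses, find the exact range of decay rates for which the theorem holds, and answer the question.

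Throughout, $n\ge3$, $z=r\omega$ are polar coordinates, $g_e$ is the Euclidean metric, $\Delta_g\geq 0$ is the Laplacian of $g$, and $\Delta=\Delta_{g_e}$. We denote by $\mathcal S^m$ the smooth functions, or tensors in Cartesian components, satisfying
$$|\partial^\alpha f(z)|\le C_\alpha\langle z\rangle^{m-|\alpha|}\quad\text{for all }\alpha .$$
Thus $\mathcal S^{-\infty}$ is the Schwartz class. A metric $g$ and a real potential $V$ are *short range of order* $\rho$ if $\rho>1$ and $g-g_e,\ V\in\mathcal S^{-\rho}$.

Given $\lambda>0$ and $a\in C^\infty(\mathbb S^{n-1})$, there is then a unique solution of $(\Delta_g+V-\lambda^2)u=0$ of the form
$$u=r^{-\frac{n-1}2}\left(i^{n-1}e^{-i\lambda r}a(-\omega)+e^{i\lambda r}b(\omega)\right)+u',\qquad \lim_{R\to\infty}\frac1R\int_{1<r<R}|u'|^2=0,\tag{1.1}$$
with $b\in L^2(\mathbb S^{n-1})$. The scattering matrix is $S_{g,V}(\lambda):a\mapsto b$, and we put $S_g=S_{g,0}$. Our normalization makes $S_{g_e}=\mathrm{Id}$; it differs from that of [11] only by fixed conventions.

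The same definition applies to the scattering metrics of Melrose [13], which have the form $x^{-4}dx^2+x^{-2}h$ with $x=1/r$ and $h$ smooth up to $x=0$. These may differ from $g_e$ at order $r^{-1}$.

Our main result is the following.

**Theorem 1.1.** *Let $g_1,g_2$ be short range of order $\rho>1$, and let $\lambda>0$. The following are equivalent.*

1. *For some great circle $\Gamma\subset\mathbb S^{n-1}$, the kernel of $S_{g_1}(\lambda)-S_{g_2}(\lambda)$ is smooth near $(\theta,\theta)$ for every $\theta\in\Gamma$.*
2. *$S_{g_1}(\lambda)-S_{g_2}(\lambda)$ is smoothing.*
3. *There is a diffeomorphism $\psi$ of $\mathbb R^n$ with $\psi-\mathrm{Id}\in\mathcal S^{1-\rho}$ and $\psi^*g_1-g_2\in\mathcal S^{-\infty}$.*

*If $V_1,V_2$ are also short range of order $\rho$, and (1) holds for $S_{g_1,V_1}-S_{g_2,V_2}$ at two energies with the same $\Gamma$, then (3) holds together with $\psi^*V_1-V_2\in\mathcal S^{-\infty}$.*

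The main theorem of [11] is the implication (2)$\Rightarrow$(3) for classical symbols with $\rho=2$. The condition $\rho>1$ is optimal, even for classical symbols and exact data.

**Theorem 1.2.** *For every $\lambda>0$ there are scattering metrics $g_1,g_2$ on $\mathbb R^n$, with $g_j-g_e$ classical symbols of order $-1$, such that*
$$S_{g_1}(\lambda)=S_{g_2}(\lambda),$$
*but no diffeomorphism $\psi$ between neighbourhoods of infinity, taking infinity to infinity, satisfies $\psi^*g_1-g_2\in\mathcal S^{-4}$ near infinity.*

The conclusion of Theorem 1.1 is optimal too. Equality of the scattering matrices does not make the metrics isometric near infinity.

**Theorem 1.3.** *For every $\lambda>0$ there exist*

1. *a real radial potential $V\in\mathcal S^{-\infty}$, $V\not\equiv0$, with $S_{g_e,V}(\lambda)=\mathrm{Id}$;*
2. *a conformally Euclidean metric $g$ with $g-g_e\in\mathcal S^{-\infty}$, which is not flat in any neighbourhood of infinity, and has $S_g(\lambda)=\mathrm{Id}$.*

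The closest precedent for Theorem 1.1 after [11] is due to Weder and Yafaev [20]. They recover electric and magnetic fields on flat space that are asymptotic sums of homogeneous terms, starting from any short range order. From them we take the device of inverting the Radon transform in planes that miss the origin. The related problem for the geodesic scattering map is studied by Guillarmou, Lassas and Tzou [7] and by Guillarmou, Mazzucchelli and Tzou [8]. The paper [11] also treats certain scattering manifolds with other boundaries. We do not extend that part of it.

At a fixed energy, exponentially decreasing potentials are determined by the scattering matrix (Novikov [16]). Muñoz-Thon and Stefanov [14] recently proved local rigidity for compactly supported perturbations of conformally Euclidean metrics. In the other direction, Newton [15] and Sabatier [17] found transparent potentials on $\mathbb R^3$ decaying like $r^{-3/2}$; see [3] for an account. Grinevich and Novikov [6] constructed radial transparent Schwartz potentials on $\mathbb R^2$. By separation of variables these are transparent in every even dimension, so Theorem 1.3(1) is of interest for odd $n$, where we know of no rapidly decreasing example. Our construction corrects the Born approximation by a fixed point argument, as Bonnet-Ben Dhia, Chesnel and Nazarov [2] do for finitely many directions. With all directions there is a loss of derivatives, and overcoming it is the main point of Section 5.

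## 2. A Normal Form for Short Range Tensors

For a symmetric 2-tensor $f\in\mathcal S^{-k}$, $k>1$, and a unit vector $\theta$, set
$$If(z,\theta)=\int_{\mathbb R}f(z+t\theta)(\theta,\theta)\,dt .$$
For a function $W$ put $IW=I(Wg_e)$. The transform $I$ annihilates the Lie derivatives $(L_vg_e)_{ij}=\partial_iv_j+\partial_jv_i$ of decaying vector fields. This section proves a quantitative converse.

**Proposition 2.1.** *Let $k>1$, $\epsilon>0$, and let $\mathcal O\subset\mathbb S^{n-1}$ be an open neighbourhood of a great circle. Suppose that $f\in\mathcal S^{-k}$ and*
$$|If(z,\theta)|\le C|z|^{1-k-2\epsilon}\qquad\text{for }\theta\in\mathcal O,\ z\perp\theta,\ |z|\ge1.\tag{2.1}$$
*Then $f-L_vg_e\in\mathcal S^{-k-\epsilon}$ for some vector field $v\in\mathcal S^{1-k}$. If a function $W\in\mathcal S^{-k}$ satisfies (2.1), then $W\in\mathcal S^{-k-\epsilon}$.*

*Proof.* We use two elementary facts.

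(a) A symbol which is $O(r^m)$ belongs to $\mathcal S^{m'}$ for every $m'>m$, with uniform bounds. This follows by interpolating derivatives on the balls $B(z,|z|/2)$.

(b) Let $D=z\cdot\partial_z$. If $m<c$, then $D-c$ is bijective on the symbols of order $m$ on $\{r\ge1\}$. Its inverse is $w\mapsto-\int_1^\infty t^{-c-1}w(tz)\,dt$.

We first estimate the Saint-Venant operator, or linearized curvature (see [19]),
$$\mathcal Cf(z;\xi,\eta)=\partial_\xi^2f(\eta,\eta)+\partial_\eta^2f(\xi,\xi)-2\partial_\xi\partial_\eta f(\xi,\eta),$$
where $\xi,\eta$ are constant vectors. It is a quadratic form in $\xi\wedge\eta$, and it vanishes when $f=L_vg_e$.

Let $|z_0|=R$ be large. Let $\Pi$ be a 2-plane through the origin whose unit circle lies in $\mathcal O$, and suppose $z_0+\Pi$ has distance at least $cR$ from the origin. For an orthonormal basis $\theta,\theta'$ of $\Pi$, the function $w=\mathcal Cf(\,\cdot\,;\theta,\theta')$ does not depend on the basis. Derivatives along $\theta$ integrate to zero, so the Radon transform of $w$ in $z_0+\Pi$ is
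$$w^\sharp(p,\theta)=\int w(z_0+p\theta'+t\theta)\,dt=\partial_p^2\,If(z_0+p\theta',\theta).$$
These lines have distance comparable to $R+|p|$ from the origin. Applying (a) to $If$ in the hyperplanes $\theta^\perp$ gives
$$|\partial_p^jw^\sharp|\le C_j(R+|p|)^{-1-k-3\epsilon/2-j}.$$
Radon's inversion formula, which extends by continuity to symbols of order less than $-1$, reads
$$w(z_0)=-\frac1{4\pi^2}\int_{\mathbb S^1}\int_0^\infty\frac{\partial_pw^\sharp(p,\theta)-\partial_pw^\sharp(-p,\theta)}{p}\,dp\,d\theta .$$
Using $j=2$ for $p\le R$ and $j=1$ for $p\ge R$, we find $w(z_0)=O(R^{-2-k-3\epsilon/2})$.

Since $n\ge3$, every direction has a neighbourhood for which one open set of planes $\Pi$ is admissible, with a fixed $c$. The coefficients of the polynomial $\mathcal Cf(z_0;\cdot,\cdot)$ are controlled by its values on any fixed open set. By compactness of the sphere and (a),
$$\mathcal Cf\in\mathcal S^{-2-k-\epsilon}.\tag{2.2}$$
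The same argument, with $w=W$ and $w^\sharp=IW$, proves the assertion about $W$.

Next we put $f$ in radial gauge. Using (b), solve on $\{r\ge1\}$
$$2(D-1)\varphi=f(z,z),\qquad (D-1)v_i=f_{ij}z^j-\partial_i\varphi,$$
with $\varphi\in\mathcal S^{2-k}$ and $v\in\mathcal S^{1-k}$. Contracting the second equation with $z$ gives $(D-2)(v\cdot z-\varphi)=0$, so $v\cdot z=\varphi$. Hence $f'=f-L_vg_e$ satisfies $f'_{ij}z^j=0$. Differentiating this identity gives
$$z^l\partial_if'_{jl}=-f'_{ij},\qquad z^lz^m\partial_i\partial_jf'_{lm}=2f'_{ij}.$$
Therefore
$$\mathcal Cf(z;z,\eta)=\big(D(D-1)+2+2(D-1)\big)f'(\eta,\eta)=D(D+1)f'(\eta,\eta).$$
By (2.2) the left side is in $\mathcal S^{-k-\epsilon}$. As $k>1$, (b) shows that $f'\in\mathcal S^{-k-\epsilon}$. Extending $v$ smoothly to $\mathbb R^n$ finishes the proof. $\square$

## 3. Proof of the Uniqueness Theorem

Theorem 1.1 will follow by iterating Proposition 2.1 and the next result, in which the gain $\epsilon$ does not depend on $k$.

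**Proposition 3.1.** *Let $(g_j,V_j)$, $j=1,2$, be short range of order $\rho$, with scattering matrices $S_j$ at energy $\lambda$. Suppose that $f=g_1-g_2$ and $W=V_1-V_2$ are in $\mathcal S^{-k}$, $k\ge\rho$, and put $\epsilon=\min(\rho-1,1)/8$. If the kernel of $S_1-S_2$ is smooth near $(\theta,\theta)$ for all $\theta$ in a compact set, then, uniformly for such $\theta$ and for $z\perp\theta$,*
$$\lambda^2If(z,\theta)-IW(z,\theta)=O(|z|^{1-k-2\epsilon}).$$
*If $f,W\in\mathcal S^{-\infty}$, then $S_1-S_2$ is smoothing.*

We recall the stationary theory. With $|g|=\det g$, put
$$P=|g|^{\frac14}(\Delta_g+V)|g|^{-\frac14}=-\partial_ig^{ij}\partial_j+V+q_g,\qquad q_g=|g|^{-\frac14}\partial_i\big(g^{ij}\partial_j|g|^{\frac14}\big),\tag{3.1}$$
and $Q=P-\Delta$. Let $H^{M,s}=\langle z\rangle^{-s}H^M(\mathbb R^n)$, with norm $\|\cdot\|_{M,s}$.

The operator $P$ has no positive eigenvalues [12]. By the limiting absorption principle [10, Chapters 14 and 30], the operators
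$$G^\pm=(P-\lambda^2\mp i0)^{-1}:H^{M,s}\to H^{M+2,-s}$$
are bounded for $s>1/2$ and $M\geq0$. We write $G_0^\pm$ when $P=\Delta$. The operator
$$Ea(z)=\int_{\mathbb S^{n-1}}e^{i\lambda z\cdot\omega}a(\omega)\,d\omega$$
is bounded from $L^2(\mathbb S^{n-1})$ to $H^{M,-s}$.

In this section we fix $s=\frac12+\frac{\rho-1}{12}$, so that $Q:H^{M+2,-s}\to H^{M,s}$. Then $B^\pm=\mathrm{Id}-G^\pm Q$ is the inverse of $\mathrm{Id}+G_0^\pm Q$ on $H^{M,-s}$ for $M\ge2$. The solution (1.1) is a constant multiple of $|g|^{-1/4}B^+Ea$. The asymptotics of $G_0^+$ give
$$S=\mathrm{Id}-c\,E^*QB^+E,\qquad c=c(n,\lambda)\ne0 .\tag{3.2}$$
For two operators, with $F=Q_1-Q_2$, the resolvent identity turns this into
$$\langle(S_1-S_2)a,a'\rangle=-c\,\langle FB_1^+Ea,\,B_2^-Ea'\rangle.\tag{3.3}$$

The following lemma says that waves of large angular momentum stay far from the origin. It is a dual form of regularity with respect to rotations, as used in [9].

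**Lemma 3.1.** *Let $a\in C^\infty(\mathbb S^{n-1})$ have $L^2$ norm at most one and contain only spherical harmonics of degree at least $R\ge1$. For every $m\ge0$,*
$$\|Ea\|_{2,-s-m}+\|B^\pm Ea\|_{2,-s-m}\le C_mR^{-m},\tag{3.4}$$
$$\|(B^\pm-\mathrm{Id})Ea\|_{2,-s-m}\le C_mR^{-m-(\rho-2s)/2}.\tag{3.5}$$

*Proof.* Let $\Omega$ denote the vector fields $z_i\partial_j-z_j\partial_i$. They act continuously on $\mathcal S^{-\rho}$ and commute with $G_0^\pm$. Hence the conjugate of $\mathrm{Id}+G_0^\pm Q$ by a rotation depends smoothly on the rotation, in the operator norm of $H^{M,-s}$. The same is then true of its inverse. So all iterated commutators of $B^\pm$ with the $\Omega$'s are bounded on $H^{M,-s}$, $M\geq2$.

The spherical Laplacian is $\Delta_{\mathbb S}=-\sum\Omega^2$. Write $a=\Delta_{\mathbb S}^pa_p$, with $\|a_p\|\le R^{-2p}$. Since $E$ commutes with rotations,
$$B^\pm Ea=\sum_{|\beta|\le2p}\Omega^\beta B_\beta Ea_p,$$
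where each $B_\beta$ is bounded on $H^{2+2p,-s}$. Moreover $\Omega^\beta$ maps $H^{2+2p,-s}$ to $H^{2,-s-2p}$. This proves (3.4) for $m=2p$, the free case included. Hölder's inequality gives it for all $m$.

By (3.4),
$$\|(B^\pm-\mathrm{Id})Ea\|_{2,-s}\le C\|QEa\|_{0,s}\le C\|Ea\|_{2,s-\rho}\le CR^{-(\rho-2s)}.$$
Combining this with (3.4) at $2m$, by the Cauchy–Schwarz inequality, gives (3.5). $\square$

*Proof of Proposition 3.1.* By (3.1), $F=-\partial_iF^{ij}\partial_j+F_0$, where
$$F^{ij}+f_{ij}\in\mathcal S^{-k-\rho},\qquad F_0-W\in\mathcal S^{-k-2}.$$
In particular $F:H^{2,-k/2}\to H^{0,k/2}$.

If $f,W\in\mathcal S^{-\infty}$, then (3.3) and (3.4) show that the matrix elements of $S_1-S_2$ between harmonics of degrees $l,l'$ are $O(\langle l\rangle^{-m}\langle l'\rangle^{-m})$ for all $m$. So $S_1-S_2$ is smoothing.

In general we apply Lemma 3.1 with $m=k/2-s$. Since $2m+(\rho-2s)/2=k-1+(\rho-1)/4$, we obtain for $a$ as in the lemma
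$$\langle(S_1-S_2)a,a\rangle=-c\,\langle E^*FEa,a\rangle+O(R^{1-k-(\rho-1)/4}).\tag{3.6}$$

The kernel of $E^*FE$ is
$$\int e^{-i\lambda z\cdot(\omega-\omega')}\big(\lambda^2F^{ij}(z)\omega_i\omega'_j+F_0(z)\big)\,dz.$$
Rotate so that $\theta=e_n$, and use the coordinates $\xi=(\omega_1,\dots,\omega_{n-1})$ near $\theta$. The vector $\nu=(\omega+\omega')/|\omega+\omega'|$ is orthogonal to $\omega-\omega'$. Substituting $z=(y,0)+t\nu$, the kernel becomes $\int e^{-i\lambda y\cdot(\xi-\xi')}\alpha(\xi,\xi',y)\,dy$, with
$$\alpha(\xi,\xi',y)=\nu_n\int\big(\lambda^2F^{ij}\omega_i\omega'_j+F_0\big)\big((y,0)+t\nu\big)\,dt .$$
This amplitude is a symbol of order $1-k$ in $y$, so $E^*FE$ is pseudodifferential near $\theta$.

Let $z=(y_0,0)$ with $R=|y_0|$ large. Take the wave packet
$$a=R^{\frac{n-1}4}\chi(R^{\frac12}\xi)\,e^{-i\lambda y_0\cdot\xi},\qquad \chi\in C_c^\infty,\quad\|\chi\|_{L^2}=1.$$
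On the scales $|\xi|\lesssim R^{-1/2}$ and $|y-y_0|\lesssim R^{1/2}$ of the packet, $\alpha$ varies by $O(R^{1/2-k})$. The standard evaluation of a pseudodifferential operator on a wave packet therefore gives
$$\langle E^*FEa,a\rangle=(2\pi/\lambda)^{n-1}\big(IW-\lambda^2If\big)(z,\theta)+O(R^{\frac12-k}).\tag{3.7}$$

Also $\|(\Delta_{\mathbb S}-\lambda^2R^2)^ja\|=O(R^{3j/2})$ for every $j$. So the part of $a$ in harmonics of degree less than $\lambda R/2$ is $O(R^{-\infty})$ in $L^2$. As the operators in (3.6) are bounded on $L^2$, that estimate holds for this $a$. Its left side is $O(R^{-\infty})$, because the kernel of $S_1-S_2$ is smooth on $\operatorname{supp}a\times\operatorname{supp}a$. Comparing with (3.7) proves the proposition. $\square$

*Proof of Theorem 1.1.* If $\psi-\mathrm{Id}\in\mathcal S^{1-\rho}$, then $\psi(z)-z\to0$ at infinity. Composition with $\psi$ thus preserves the coefficients in (1.1), and $S_{\psi^*g,\psi^*V}=S_{g,V}$. So (3) implies (2), by Proposition 3.1. Clearly (2) implies (1).

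Assume (1). The smoothness then holds for $\theta$ in the closure of some neighbourhood $\mathcal O$ of $\Gamma$. Suppose that $f=g_1-g_2\in\mathcal S^{-k}$ with $k\ge\rho$. Propositions 3.1 and 2.1 give $v\in\mathcal S^{1-k}$ with $f-L_vg_e\in\mathcal S^{-k-\epsilon}$. After cutting $v$ off on a large ball we have $|dv|<1/2$, so $\mathrm{Id}-v$ is a diffeomorphism. By Taylor's formula,
$$(\mathrm{Id}-v)^*g_1-g_1+L_vg_e\in\mathcal S^{-k-\rho}.$$
Hence $(\mathrm{Id}-v)^*g_1-g_2\in\mathcal S^{-k-\epsilon}$. The new metric is short range of order $\rho$ and has the same scattering matrix as $g_1$, so the step can be repeated.

Starting from $k=\rho$ and $\Psi_0=\mathrm{Id}$, we obtain diffeomorphisms $\Psi_j$ with
$$\Psi_j^*g_1-g_2\in\mathcal S^{-\rho-j\epsilon},\qquad\Psi_{j+1}-\Psi_j\in\mathcal S^{1-\rho-j\epsilon}.$$
Asymptotic summation gives $\psi$ with $\psi-\Psi_j\in\mathcal S^{1-\rho-j\epsilon}$ for all $j$. Cutting off $\psi-\mathrm{Id}$ on a large ball makes $\psi$ a diffeomorphism, and (3) follows.

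With potentials and two energies, Proposition 3.1 bounds $\lambda^2If-IW$ for two values of $\lambda^2$, and so bounds $If$ and $IW$ separately. Proposition 2.1 then improves both $f$ and $W$. Since $(\mathrm{Id}-v)^*V_1-V_1\in\mathcal S^{-k-\rho}$, the same induction applies. $\square$

## 4. The Critical Rate of Decay

By a dilation we may take $\lambda=1$ from now on. Both of our examples are first built with potentials. The next lemma absorbs a potential into the metric, using the conformal gauge familiar from the Calderón problem [5]. It also shows why two energies are needed in the last part of Theorem 1.1. Put $\mu=4/(n-2)$.

**Lemma 4.1.** *Let $(g,V)$ be short range of order $\rho$, with $\sup V<1$. There is a function $\kappa>0$ with $\kappa-1\in\mathcal S^{-\rho}$ such that*
$$\Delta_g\kappa+(V-1+\kappa^\mu)\kappa=0,\tag{4.1}$$
*and $S_{\kappa^\mu g}(1)=S_{g,V}(1)$. If $V\in\mathcal S^{-\infty}$, then $\kappa-1\in\mathcal S^{-\infty}$. If $g-g_e$ and $V$ are classical symbols of order $-2$, then so is $\kappa-1$, and $\kappa^\mu-1+V\in\mathcal S^{-4}$.*

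*Proof.* Small positive constants are subsolutions of (4.1), and large ones are supersolutions. So there is a smooth solution lying between two positive constants. All its derivatives are bounded, by interior estimates.

Suppose $m$ has bounded derivatives and is bounded below by a positive constant near infinity. Let $w$ be bounded, with $(\Delta_g+m)w$ and all its derivatives $O(r^{-a})$. Then $w$ and all its derivatives are $O(r^{-a})$. To see this, compare $\pm w$ with $C\langle z\rangle^{-a}+t\langle z\rangle$ outside a large ball, let $t\to0$, and use interior estimates.

We apply this to $w=\kappa-1$, which solves
$$(\Delta_g+m)w=-V\kappa,\qquad m=\kappa\,\frac{\kappa^\mu-1}{\kappa-1}.$$
Thus $w$ and its derivatives are $O(r^{-\rho})$, and they decrease rapidly if $V\in\mathcal S^{-\infty}$.

Differentiating (4.1) gives an equation for $\partial^\alpha w$ with $m=V-1+(1+\mu)\kappa^\mu$, which tends to $\mu$. By induction on $|\alpha|$, its right side is $O(r^{-\rho-|\alpha|})$ with all derivatives. Hence $w\in\mathcal S^{-\rho}$. The claims about classical symbols follow by iterating $\kappa^\mu=1-V-\kappa^{-1}\Delta_g\kappa$.

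Finally, (4.1) and the conformal transformation law give
$$(\Delta_{\kappa^\mu g}-1)u=\kappa^{-1-\mu}(\Delta_g+V-1)(\kappa u).$$
Multiplication by $\kappa$ does not change the coefficients in (1.1). $\square$

*Proof of Theorem 1.2.* We shall construct two metrics whose scattering matrices are conjugate by a phase, in the spirit of the commutation method [4]. We then remove the phase by shifting the radial variable.

Let $\phi\ge0$ be smooth, zero on a large ball, and equal to $r^{-2}(1+z_1/(2r))$ near infinity. Put $L_\pm=\partial_1\pm1$ and
$$P_\pm=\Delta-L_\mp\,\phi\,L_\pm=\Delta-\partial_1\phi\,\partial_1+\phi\mp\phi_1,\qquad \phi_1=\partial\phi/\partial z_1 .$$
These are the operators (3.1) of the pairs
$$g_0=(1+\phi)^{-1}dz_1^2+dz_2^2+\dots+dz_n^2,\qquad V_\pm=\phi\mp\phi_1-q_{g_0}.$$
Placing the cutoff far out ensures that $\sup V_\pm<1$. Lemma 4.1 yields metrics $g_\pm$ with $S_{g_\pm}(1)=S_{g_0,V_\pm}(1)$. The differences $f_\pm=g_\pm-g_e$ are classical symbols of order $-2$, and
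$$f_\pm=-\phi\,(g_e+dz_1^2)\pm\phi_1g_e\quad\text{modulo }\mathcal S^{-4}.\tag{4.2}$$

On functions with bounded derivatives, define
$$Uu(z)=L_+L_-^{-1}u(z)=u(z)-2\int_0^\infty e^{-t}u(z+te_1)\,dt.$$
The operator $U$ commutes with $\Delta$, and
$$U(L_-\phi L_+)=L_+\phi L_+=(L_+\phi L_-)U.$$
Thus $UP_+=P_-U$.

Now $U$ multiplies $e^{i\tau z_1}$ by $-e^{2i\arctan\tau}$. Let $\beta(\omega)=2\arctan\omega_1$, which is an odd function. Since the coefficients of $P_+$ are classical, the solutions (1.1) of $(P_+-1)u=0$ have complete pointwise expansions [13]. By dominated convergence, $U$ replaces their coefficients $(a,b)$ by $(-e^{i\beta}a,-e^{i\beta}b)$. Therefore
$$S_{g_-}(1)=e^{i\beta}S_{g_+}(1)e^{-i\beta}.\tag{4.3}$$

Let $\Psi$ be a diffeomorphism of $\mathbb R^n$ equal to $z+\nabla(r\beta(\omega))$ near infinity. It is obtained by cutting off the second term on a large ball. (The effect of such changes on a scattering metric is described in [7, Section 2.1].) The Hessian of $r\beta$ is homogeneous of degree $-1$ and annihilates $z$. So near infinity $\Psi^*g_e=dr^2+r^2h(1/r)$, with $h$ a smooth family of metrics on the sphere. Consequently
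$$g_1=\Psi^*g_+,\qquad g_2=g_-$$
are scattering metrics, and $g_j-g_e$ are classical symbols of order $-1$.

We have $|\Psi(z)|=r+\beta(\omega)+O(r^{-1})$, and $\beta$ is odd. Hence composition with $\Psi$ replaces $(a,b)$ by $(e^{i\beta}a,e^{i\beta}b)$. By (4.3), $S_{g_1}(1)=S_{g_2}(1)$.

It remains to exclude $\psi$. If it existed, $\Phi=\Psi\circ\psi$ would satisfy $\Phi^*g_+-g_-\in\mathcal S^{-4}$ near infinity. We argue as in [1]. Both $d\Phi$ and its inverse are bounded near infinity, so $|\Phi(z)|$ is comparable to $|z|$. The transformation law for the Christoffel symbols then gives $\partial^2\Phi\in\mathcal S^{-3}$, by induction on the number of derivatives. Integrating,
$$\Phi(z)=A\big(z+p+v(z)\big),\qquad A\in O(n),\quad p\in\mathbb R^n,\quad v\in\mathcal S^{-1}.$$
Modulo $\mathcal S^{-4}$, the term $v$ contributes only $L_vg_e$ to $\Phi^*g_+$. Thus, for $z\perp\theta$,
$$If_+(A(z+p),A\theta)=If_-(z,\theta)+O(|z|^{-3}).\tag{4.4}$$

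Put $J=I\phi$. For large $z\perp\theta$, direct integration and (4.2) give
$$J(z,\theta)=\frac\pi{|z|}+\frac{z_1}{|z|^2},\qquad If_\pm=-(1+\theta_1^2)J\pm\partial_1J+O(|z|^{-3}).$$
Consider the terms of degree $-1$ in (4.4). Their even part in $z$ gives $(A\theta)_1^2=\theta_1^2$, and their odd part then gives $(Az)_1=z_1$. So $Ae_1=e_1$, and $J$ is invariant under $A$.

The terms of degree $-2$ now give $(1+\theta_1^2)\,p\cdot\nabla_zJ=2\partial_1J$. The odd part of this identity is
$$(1+\theta_1^2)\,p\cdot z=2z_1\qquad\text{whenever }z\perp\theta.$$
Take $z=e_1+e_2$. The choice $\theta=e_3$ gives $p\cdot z=2$, while $\theta=(e_1-e_2)/\sqrt2$ gives $p\cdot z=4/3$. This contradiction completes the proof. $\square$

## 5. Transparent Metrics

Write $\hat V(\eta)=\int e^{-iz\cdot\eta}V(z)\,dz$. Theorem 1.3 is a consequence of Lemma 4.1 and the following result.

**Proposition 5.1.** *Let $v$ be a smooth real radial function supported in $2.5\le|\eta|\le3$, and sufficiently small in $C^{N_*}$, where $N_*$ depends only on $n$. There is a real radial $V$ such that $\hat V\in C_c^\infty$, $\hat V=v$ on $|\eta|\ge2.5$, $\sup V<1$, and $S_{g_e,V}(1)=\mathrm{Id}$.*

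Let $G_0=\frac12(G_0^++G_0^-)$. This is the Fourier multiplier $\mathrm{p.v.}\,(|p|^2-1)^{-1}$, and $G_0^+-G_0$ is a constant multiple of $EE^*$. It suffices to arrange that
$$E^*V(\mathrm{Id}+G_0V)^{-1}E=0.\tag{5.1}$$
Indeed, $u=(\mathrm{Id}+G_0V)^{-1}Ea$ then satisfies $E^*Vu=0$. So $u+G_0^+Vu=Ea$, and (3.2) gives $Sa=a$.

If an operator on the sphere commutes with $O(n)$, its kernel depends only on $|\omega-\omega'|$. We regard such a kernel as a radial function of $\eta=\omega-\omega'$ on the ball $\mathbb B=\{|\eta|\le2\}$. For real radial $W_i$, let $K_j(W_1,\dots,W_j)$ be the kernel of
$$E^*W_1G_0W_2\cdots G_0W_jE.$$
It is real, since complex conjugation replaces $(\omega,\omega')$ by $(-\omega,-\omega')$. Also $K_1(V)=\hat V|_{\mathbb B}$.

Let $\mathcal A_N$ be the space of real radial $W$ with $\hat W\in C^N$ supported in $|\eta|\le3$, normed by $\|\hat W\|_{C^N}$. Such a $W$ satisfies $|\partial^\alpha W|\le C_\alpha\|W\|_{\mathcal A_N}\langle z\rangle^{-N}$ for every $\alpha$.

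**Lemma 5.1.** *Let $W_i\in\mathcal A_{N_i}$, with $N_i\ge2n$ even, and put*
$$L=\sum_{i\le\min(j,3)}(N_i-2n).$$
*Then $K_j(W_1,\dots,W_j)$ is of class $C^m$ on $\mathbb B$ if $2m\le L-n$, and on $\{|\eta|\le1.95\}$ if $m\le L-n$. The norms are at most $C^j\prod\|W_i\|_{\mathcal A_{N_i}}$, where $C$ depends only on $n$ and $\max N_i$.*

*The same regularity holds if we insert, just before $E$, an operator which commutes with $O(n)$ and is bounded on every $H^{M,-n}$.*

*Proof.* All the factors preserve the space of functions whose angular part is a harmonic of degree $l$. On that space $1+\Delta_{\mathbb S}$ acts as the scalar $1+l(l+n-2)$.

Put $2p=N_i-2n$. The differential operator $W_i(1+\Delta_{\mathbb S})^p$ has order $2p$, and its coefficients and their derivatives are $O(\langle z\rangle^{-2n})$. So for $w$ of angular degree $l$,
$$\|W_iw\|_{M,n}\le C\langle l\rangle^{-2p}\|W_i\|_{\mathcal A_{N_i}}\|w\|_{M+2p,-n}.$$
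We use this for $i\le3$. For $i>3$ we use only that $G_0W_i$ is bounded on $H^{L,-n}$. It follows that the eigenvalue $\sigma_l$ of our operator on harmonics of degree $l$ satisfies
$$|\sigma_l|\le C^j\langle l\rangle^{-L}\prod\|W_i\|_{\mathcal A_{N_i}}.$$

The kernel is $\sum_l\sigma_lZ_l(1-|\eta|^2/2)$, where $Z_l(\omega\cdot\omega')$ is the kernel of the projection onto harmonics of degree $l$. Each $Z_l(1-|\eta|^2/2)$ is a polynomial of degree $2l$ in $\eta$, bounded by $C\langle l\rangle^{n-2}$ on $\mathbb B$. Its derivatives of order $m$ are $O(\langle l\rangle^{n-2+2m})$ on $\mathbb B$, by Markov's inequality. They are $O(\langle l\rangle^{n-2+m})$ on $|\eta|\le1.95$, by Bernstein's inequality. Summing over $l$ proves the lemma. An inserted operator affects only the constants. $\square$

For $W\in\mathcal A_N$, the lemma gives $K_2(W,W)$ slightly fewer than $N$ derivatives at $|\eta|=2$, which is the backscattering direction. This is not enough for an iteration. We recover the loss by observing that two scatterings through angles close to $\pi$ can produce backscattering only off the energy shell.

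**Lemma 5.2.** *Let $W\in\mathcal A_N$, $N\geq2n$, with $\hat W=0$ on $|\eta|<1.8$. Then $K_2(W,W)$ is of class $C^{2N}$ on $1.94\le|\eta|\le2$, with norm at most $C\|W\|_{\mathcal A_N}^2$.*

*Proof.* We have
$$K_2=(2\pi)^{-n}\,\mathrm{p.v.}\!\int\frac{\hat W(\omega-p)\,\hat W(p-\omega')}{|p|^2-1}\,dp.$$
Take $\omega=te_2+\frac q2e_1$ and $\omega'=te_2-\frac q2e_1$, where $q=|\eta|$ and $t^2=1-q^2/4$. Then $|t|<1/4$.

Put $p=te_2+\zeta$. On the support of the integrand $|\zeta\pm\frac q2e_1|\ge1.8$, so $|\zeta|^2\ge1.8^2-1$ and $|p|>1.2$. We may therefore replace $(2\pi)^{-n}(|p|^2-1)^{-1}$ by a smooth radial function $m(p)$. With $\sigma=\zeta+\frac q2e_1$, the kernel is the value at $t^2=1-q^2/4$ of
$$k(q,t)=\int\hat W(qe_1-\sigma)\,\hat W(\sigma)\,m\big(te_2+\sigma-\tfrac q2e_1\big)\,d\sigma .$$

Derivatives in $t$ fall only on $m$. Derivatives in $q$ can be shared between the two factors $\hat W$ by integration by parts. So $\partial_q^a\partial_t^bk$ is continuous and $O(\|W\|^2_{\mathcal A_N})$ for $a\le2N$ and all $b$.

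Reflection in $\sigma_2$ shows that $k$ is even in $t$. The operator $(2t)^{-1}\partial_t$ acts continuously on smooth even functions. Hence $k$ is a $C^{2N}$ function of $(q,t^2)$ up to $t^2=0$, and the lemma follows. $\square$

*Proof of Proposition 5.1.* We work in a space that requires more regularity away from $|\eta|=2$ than near it. Fix a smooth radial $\chi$, equal to one on $|\eta|\le1.8$ and supported in $|\eta|\le1.9$. For $N\ge10n+16$ divisible by four, let
$$\mathcal B_N=\{w\in C^N(\mathbb B)\text{ real and radial}:\ \chi w\in C^{3N/2}\},$$
with its natural norm.

Let $\tilde w$ be Seeley's extension [18] of $w$ in the radial variable, cut off so as to be supported in $|\eta|\le2.1$. It is linear in $w$ and bounded in every $C^m$. We look for $V=V_0+V_1$ with
$$\hat V_0=v+\chi w,\qquad\hat V_1=(1-\chi)\tilde w,\qquad w\in\mathcal B_N .$$
Then $V_0\in\mathcal A_{3N/2}$ and $V_1\in\mathcal A_N$. Moreover $\hat V=w$ on $\mathbb B$, and $\hat V=v$ on $|\eta|\ge2.5$.

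We claim that for $j\ge2$,
$$\|K_j(V,\dots,V)\|_{\mathcal B_{N+4}}\le C_N^j\big(\|v\|_{C^{3N/2}}+\|w\|_{\mathcal B_N}\big)^j.\tag{5.2}$$
We need $N+4$ derivatives on $\mathbb B$, and $3N/2+6$ derivatives on the support of $\chi$. There are two cases.

- For $j\ge3$, and for the terms of $K_2$ containing $V_0$, Lemma 5.1 applies with $L\ge5N/2-4n$. Since $L-n\ge2(N+4)$, it gives both bounds.
- For $K_2(V_1,V_1)$ we have $L=2N-4n$, so $L-n\ge3N/2+6$. Lemma 5.1 gives the required bounds on $|\eta|\le1.95$, and Lemma 5.2 covers the rest of $\mathbb B$.

This proves (5.2).

Fix the least admissible $N$, and put $N_*=3N/2$. For small $v$ and $w$, the Neumann series of $(\mathrm{Id}+G_0V)^{-1}$ converges on $H^{0,-n}$, and (5.1) becomes
$$w=\sum_{j\ge2}(-1)^jK_j(V,\dots,V).\tag{5.3}$$
Each term is a homogeneous polynomial in $(v,w)$. By (5.2), the right side is an analytic map into $\mathcal B_N$ near the origin, and it vanishes there to second order. So for small $v$, the contraction principle gives a small solution $w\in\mathcal B_N$. In particular $\sup V<1$.

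It remains to show that $w$ is smooth, which requires no further smallness. The identity
$$(\mathrm{Id}+G_0V)^{-1}=\mathrm{Id}-G_0V(\mathrm{Id}+G_0V)^{-1}$$
shows inductively that this inverse is bounded on every $H^{M,-n}$, because $G_0$ gains two derivatives. Now (5.3) says that $K_2(V,V)-w$ is the kernel of
$$E^*VG_0VG_0V(\mathrm{Id}+G_0V)^{-1}E.$$
Suppose $w\in\mathcal B_{N'}$ for some admissible $N'$. The proof of (5.2), with the last assertion of Lemma 5.1, puts both this kernel and $K_2(V,V)$ in $\mathcal B_{N'+4}$. Hence $w\in\mathcal B_{N'+4}$. By induction $w$ is smooth, and so $\hat V\in C_c^\infty$. $\square$

*Proof of Theorem 1.3.* Taking $v\ne0$ in Proposition 5.1 proves (1).

Apply Lemma 4.1 to $(g_e,V)$. The metric $g=\kappa^\mu g_e$ satisfies $g-g_e\in\mathcal S^{-\infty}$ and $S_g(1)=\mathrm{Id}$. Its scalar curvature is a non-zero constant times $\kappa^{-1-\mu}\Delta\kappa$.

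If $g$ were flat near infinity, $\kappa-1$ would be harmonic and rapidly decreasing there, and so would vanish there. By (4.1), $V$ would then vanish near infinity. This is impossible, since $\hat V\in C_c^\infty$ makes $V$ real analytic, and $V\not\equiv0$. $\square$
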